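\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dint}{\mathrm d}
\newcommand{\op}{\mathrm{op}}
\newcommand{\kk}{\mathbf k}
\newcommand{\one}{\mathbf 1}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\prosec}{\diamondsuit}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\allowdisplaybreaks

\begin{document}

\title{\bf Central Limit Theorems for the Volume of Random\\ Projections and Sections of $\ell_p^N$-balls in Every Dimension}
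\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small Project the unit ball of $\ell_p^N$ onto a uniform random subspace of dimension $m$, or intersect it with such a subspace. The resulting volume was known to be asymptotically normal when $m$ is fixed and, for certain sections, when $N-m$ is fixed. We prove a central limit theorem with explicit normalization for \emph{every} sequence $1\le m\le N-1$. It holds for projections with $p\in(1,\infty]\setminus\{2\}$ and for sections with $p\in[1,\infty)\setminus\{2\}$, and for sections of the cube when $m/N$ stays away from zero. This removes the restriction on the dimension from the theorem of Prochno, Th\"ale, and Tuchel, and settles the case $p>2$ of fixed codimension left open by Adamczak, Pivovarov, and Simanjuntak.
\end{abstract}

\tableofcontents

\section{Introduction}

Random sections and projections have been a basic tool of Asymptotic Geometric Analysis since Milman's proof of Dvoretzky's theorem. Their behavior depends strongly on the dimension of the subspace. Sections of small dimension are almost Euclidean, those of small codimension are governed by the central limit theorem for convex bodies, and in between neither description applies. For the unit ball $\B_p^N$ of $\ell_p^N$, the \emph{expected} volume has been studied in all three regimes; see \cite{KL} for sections and \cite{KMP} for projections. The fluctuations have so far been determined only at the two ends.

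Let $E$ be a uniform random $m$-dimensional subspace of $\R^N$. Paouris, Pivovarov, and Zinn \cite{PPZ} proved that, for fixed $m$, the volume of the projection of the cube onto $E$ is asymptotically normal. Prochno, Th\"ale, and Tuchel \cite[Theorem A]{PTT} extended this to projections with $p\in(1,\infty]\setminus\{2\}$ and sections with $p\in[1,\infty)\setminus\{2\}$. Writing $\prosec$ for either operation, they showed for fixed $m$ that
\[
\sqrt N\Big(\vol_m\big(N^{\frac1p-\frac12}(\B_p^N\prosec E)\big)-\mu_\prosec\Big)\xrightarrow[N\to\infty]{\dint}\mathcal N(0,\sigma_\prosec^2)
\]
with explicit constants. Their proof combines a functional limit theorem on $\mathbb S^{m-1}$ with the delta method. Large deviations, again for fixed $m$, are studied in \cite{PTT,KS,GPT}.

At the other end, Adamczak, Pivovarov, and Simanjuntak \cite{APS} obtained Gaussian fluctuations of relative order $N^{-3/2}$ for sections of fixed codimension $d$. Their results cover $0<p<2$ for every $d$, and $2<p\le\infty$ for $d=1$. The case $p>2$, $d\ge2$ was left open, because a suitable multivariate Edgeworth expansion was not available.

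Both approaches work in a space of fixed dimension. When $m$ and $N-m$ both grow, the volume resembles the partition function of a symmetric perceptron. For such models, Du, Gong, Huang, and Li \cite{DGHL} explain the fluctuations of the free energy, up to $o(1)$, by those of a quadratic model. In our problem the quadratic part cancels exactly, and the fluctuations of interest tend to zero. The contributions of this paper are as follows.
\begin{itemize}
\item[(i)] We prove the central limit theorem of \cite{PTT}, in the same range of $p$, with no assumption on $m$.
\item[(ii)] We give one formula for the scale of the fluctuations, which interpolates between $N^{-1/2}$ and $N^{-3/2}$.
\item[(iii)] We treat sections of the cube of fixed codimension, of proportional dimension, and in between.
\item[(iv)] We show that for large $m$ the fluctuations of all these volumes come from a single statistic of $E$.
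\end{itemize}
Projections of $\B_1^N$ and sections of the cube with $m=o(N)$, which are also excluded in \cite{PTT}, are not covered. Neither is the non-convex range $p<1$.

\section{Main results}

Throughout, $m=m_N\in\{1,\dots,N-1\}$, $d:=N-m$, $\alpha:=m/N$, and
\[
Z:=\vol_m(\B_p^N\prosec E),
\]
where $\prosec=|$ is the orthogonal projection and $\prosec=\cap$ the section. We put $r:=p$ for sections, and let $r$ be the H\"older conjugate of $p$ for projections. In $\pm$ and $\mp$, the upper sign always refers to projections.

\subsection{Statement of the main theorems}

For $t>-1$ and $\lambda\ge0$, let $\nu_{t,\lambda}$ be the probability measure on $\R$ with density proportional to
\[
|x|^t\exp(-\lambda|x|^r-x^2/2),
\]
and let $v_t=v_t(\lambda)$ be its second moment. If $r=\infty$, replace $\exp(-\lambda|x|^r)$ by $\one\{\lambda|x|\le1\}$. For $\alpha\in(0,1)$ define
\[
\beta(\alpha):=\begin{cases}
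(3-v_2/v_0)/\alpha,\quad\text{where $\lambda$ solves } v_0=1-\alpha &:\ \prosec=\cap,\\
(v_{r-2}-v_0)/(1-\alpha),\quad\text{where $\lambda$ solves } \alpha v_{r-2}+(1-\alpha)v_0=1-\alpha &:\ \prosec=|,\ p<\infty,\\
-1/(1-\alpha)&:\ \prosec=|,\ p=\infty.
\end{cases}
\]
For $r<\infty$ put
\[
s_m^2:=\frac{m^2}{r^2}\bigg(\frac{\Gamma(\frac m2)\Gamma(\frac m2+r)}{\Gamma(\frac{m+r}2)^2}-1\bigg)-\frac m2 .
\]

\begin{thmalpha}[CLT -- projections and sections of every dimension]\label{thm:A}
Let $p\in(1,\infty]\setminus\{2\}$ if $\prosec=|$, and $p\in[1,\infty)\setminus\{2\}$ if $\prosec=\cap$. For every sequence $1\le m_N\le N-1$,
\[
\frac1{\sigma_N}\Big(\frac{Z}{\E Z}-1\Big)\xrightarrow[N\to\infty]{\dint}\mathcal N(0,1),
\qquad\text{where}\qquad
\sigma_N^2:=\begin{cases}\dfrac{s_m^2\,\beta(\alpha)^2}{(r-2)^2}\,\dfrac{d(d+2)}{N^3}&:\ p<\infty,\\[3mm] s^2_{\min\{m,d\}}/N&:\ p=\infty.\end{cases}
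\]
\end{thmalpha}

\begin{thmalpha}[CLT -- sections of the cube]\label{thm:B}
Let $\prosec=\cap$, $p=\infty$, and $\liminf m_N/N>0$. Then the same convergence holds with $\sigma_N^2:=\beta(\alpha)^2d(d+2)/(8N^3)$.
\end{thmalpha}

\begin{rmk}
For $p<\infty$, the function $\beta$ extends continuously to $[0,1]$ and has no zero. Its boundary values are $\beta(0)=r-2$ and
\[
\beta(1)=3-\frac{\Gamma(\frac1p)\Gamma(\frac5p)}{\Gamma(\frac3p)^2}\quad(\prosec=\cap),\qquad
\beta(1)=1-\frac{\Gamma(\frac3r)\Gamma(1-\frac1r)}{\Gamma(\frac1r)\Gamma(1+\frac1r)}\quad(\prosec=|).
\]
Moreover, $s_m^2\to(r-2)^2/8$ as $m\to\infty$. Thus $\sigma_N$ has order $dN^{-3/2}$ for all $m$. Projections of the cube behave differently: there $\sigma_N^2\sim1/(8N)$ whenever $m,d\to\infty$.

For fixed $m$ we get $N\sigma_N^2\to s_m^2=\sigma_\prosec^2/\mu_\prosec^2$, as in \cite{PTT}. For sections of fixed codimension we get $N^3\sigma_N^2\to\beta(1)^2d(d+2)/8$, which for $d=1$ is the value in \cite{APS}. For $d\ge2$, the arXiv version of \cite{APS} displays $d(d+5)/16$ in place of $d(d+2)/8$. Our constant agrees with the classical variance $8d(d+2)$ of Mardia's kurtosis \cite{Mardia}, which is essentially the statistic $Q$ below.
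\end{rmk}

\subsection{Structural results}

Unless $m$ is very small, the main theorems follow from two more precise statements. Let $P$ be the matrix of the orthogonal projection onto $E$, and put
\[
Q:=\sum_{i=1}^NP_{ii}^2 .
\]

\begin{thm}[Approximation of the volume by $Q$]\label{thm:approx}
In the setting of Theorem \ref{thm:A} or \ref{thm:B}, fix $\gamma\in(0,1)$ and suppose that $m\ge N^\gamma$. For projections of the cube suppose also that $d\ge N^\gamma$. Then
\[
\E\Big|\frac Z{\E Z}-1\mp\frac{\beta(\alpha)}{8\alpha}(Q-\E Q)\Big|=o\big(|\beta(\alpha)|\,d\,N^{-3/2}\big).
\]
\end{thm}

\begin{thm}[CLT for $Q$]\label{thm:Q}
For every sequence $1\le m_N\le N-1$, we have $\Var Q\sim8m(m+2)d(d+2)/N^5$, and $(Q-\E Q)/\sqrt{\Var Q}$ converges in distribution to $\mathcal N(0,1)$.
\end{thm}

\section{Preliminaries and further notation}

\subsection{General notation}

We write $|x|$ and $x\cdot y$ for the Euclidean norm and inner product, $\kappa_m$ for the volume of $\B_2^m$, and $\sigma$ for the uniform distribution on $\mathbb S^{m-1}$. For a matrix $A$, we denote by $A^*$ its transpose, by $A_I$ the submatrix of columns indexed by $I$, and by $s_{\min}(A)$ its smallest singular value. For random variables, $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and inner product of $L^2$. The letter $z$ denotes a standard Gaussian variable.

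Constants $c,C>0$ may change from line to line. They depend only on $p$ and, in Theorem \ref{thm:B}, on $\liminf\alpha$. The dimension $N$ is always large. A quantity is \emph{negligible} if it is $O(N^{-A})$ for every $A$.

\subsection{Gaussian matrices and Wiener chaos}

Let $G$ be a standard Gaussian $n\times N$ matrix with columns $g_1,\dots,g_N$, where $n<N$, and let $V:=(GG^*)^{-1/2}G$. The row space of $G$ is uniform and independent of $GG^*$, which is a Wishart matrix with $N$ degrees of freedom. Weighting the law of $G$ by $\det(GG^*)^{j/2}$ changes this number to $N+j$. By \cite[Proposition 10.4]{HMT}, for $N-n\ge4$ and $t\ge1$,
\begin{equation}\label{eq:smin}
\P\Big[s_{\min}(G)\le\frac{N-n+1}{e\sqrt N\,t}\Big]\le t^{-(N-n+1)}.
\end{equation}

Write $g:=(g_1,\dots,g_4)$ and $G':=(g_5,\dots,g_N)$. For $\kk=(k_1,\dots,k_4)\in\{0,1,\dots\}^4$ with sum $|\kk|$, let $\Pi_\kk$ be the projection onto functions that lie in the $k_i$-th Wiener chaos of $g_i$ for each $i\le4$. Let $Y_{\le K}$ be the projection of $Y$ onto polynomials in $G$ of degree at most $K$. The Hermite expansion gives
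\begin{equation}\label{eq:sobolev}
\|Y-Y_{\le K}\|^2\le\frac{\E|\nabla Y|^2}K,\qquad\sum_{|\kk|\ge l}|\kk|^l\|\Pi_\kk Y\|^2\le C_l\,\E|\nabla_g^lY|^2 .
\end{equation}
Suppose that $F,F'\in L^{1+c}$ depend only on the projections of $g_1,\dots,g_4$ onto subspaces $\cV,\cV'$, respectively, of dimension at most $5$. Then
\begin{align}
|(\Pi_\kk F,\Pi_\kk F')|&\le\|P_\cV P_{\cV'}\|_\op^{|\kk|}\,\|\Pi_\kk F\|\,\|\Pi_\kk F'\|,\label{eq:gebelein}\\
\|\Pi_\kk F\|&\le(1+|\kk|)^{10}\,\E\Big[|F|\exp\Big(\tfrac14\sum_{i\le4}|P_\cV g_i|^2\Big)\Big].\label{eq:indritz}
\end{align}
The first bound holds because $\Pi_\kk F$ corresponds to a tensor in $\cV^{\otimes|\kk|}$. For the second, the normalized Hermite polynomials are bounded by $e^{x^2/4}$ \cite{Indritz}, and at most $(1+|\kk|)^{20}$ coefficients occur.

\subsection{The Laplacian on the Grassmannian}\label{sec:laplace}

Let $\partial_{ij}$ generate the rotations of the $(i,j)$ coordinate plane of $\R^N$, and put $\cC:=-\sum_{i<j}\partial_{ij}^2$. These operators act on functions of $E$ and on functions of $G$. In the latter case they commute with $Y\mapsto Y_{\le K}$.

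On the Grassmannian, $\cC$ is a multiple of the Laplacian. Its eigenvalues are $\sum_i2\pi_i(2\pi_i+N-2i)$, indexed by the partitions $\pi$ with at most $\min\{m,d\}$ parts. The components with $|\pi|\le2$ span the polynomials in $P$ of degree at most $2$ \cite{JC}. All other eigenvalues are at least $6N-12$.

Call a function \emph{symmetric} if it is invariant under signed permutations of the coordinates of $\R^N$. Since $\operatorname{tr}P=\operatorname{tr}P^2=m$, the symmetric polynomials in $P$ of degree at most $2$ are spanned by $1$ and $Q$. The function $Q-\E Q$ has eigenvalue $4N+8$, because it is a multiple of the average of the harmonic polynomial $\sum_ix_i^4-\frac3{N+2}|x|^4$ over the unit sphere of $E$. For a symmetric function $Z$, we denote by $Z^\circ$ its component orthogonal to $1$ and $Q$.

We use Meckes' theorem \cite{Meckes}: if $F$ is a non-constant Laplace eigenfunction on a compact connected manifold and $\E F^2=1$, then its total variation distance from $\mathcal N(0,1)$ is at most $2\sqrt{\Var|\nabla F|^2}/\E|\nabla F|^2$.

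\subsection{Tools from convexity}

The (B)-theorem \cite{CFM} states that, for an origin-symmetric convex set $K$, the probability that $(e^{t_1}z_1,\dots,e^{t_n}z_n)\in K$ is log-concave in $(t_1,\dots,t_n)$. Consequently,
\begin{equation}\label{eq:B}
s\mapsto\E\exp\big(-U(e^{s/2}z_1,e^{-s/2}z_2)\big)\quad\text{is log-concave for every even convex }U.
\end{equation}
To see this, take $K=\{(x,y)\in\R^2\times\R^j:|y|\le\eta(1-U(x)/j)\}$, let $\eta\to0$, and then let $j\to\infty$.

For an origin-symmetric convex body $K\subset\R^N$, Fubini's theorem and the Rogers--Shephard inequality \cite{RS} give
\[
\vol_N(K)\le\vol_m(K|E)\,\vol_d(K\cap E^\perp)\le\tbinom Nm\vol_N(K).
\]
We have $N^{-1/p}\B_\infty^N\subset\B_p^N\subset N^{1-1/p}\B_1^N$. Moreover, $d$-dimensional central sections have volume at least $2^d$ for the cube \cite{Vaaler}, and at most $2^d/d!$ for $\B_1^N$ \cite{MP}. Hence
\begin{equation}\label{eq:supinf}
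\sup_E\vol_m(\B_p^N|E)\le(eN/d)^{2d}\inf_E\vol_m(\B_p^N|E).
\end{equation}

\section{Proofs}

Section \ref{sec:symmetry} contains the main idea: for a symmetric function, $Z^\circ$ is controlled by the high-order dependence on only four columns of $G$. Section \ref{sec:representation} isolates these columns, as in the cavity method for spin glasses \cite{Talagrand}. In Section \ref{sec:moments} we compute the coefficient of $Q$ and prove Theorem \ref{thm:Q}. Section \ref{sec:overlap} shows that two independent samples from the relevant Gibbs measure are almost orthogonal, which makes the high-order dependence weak. Theorem \ref{thm:approx} is proved in Section \ref{sec:approx}, and the main theorems in Section \ref{sec:final}.

\subsection{A general inequality for symmetric functions}\label{sec:symmetry}

The counting of triples below is in the spirit of Caputo's analysis of the Kac walk \cite{Caputo}. For the use of symmetries in variance estimates, see also \cite{BCE}.

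\begin{lemma}\label{lem:symmetry}
Let $Y=DZ\in L^2$, where $D$ is a function of $GG^*$ and $Z$ is a symmetric function of the row space of $G$. For every $K\le\infty$,
\[
\|D\|^2\|Z^\circ\|^2\le CN\sum_{6\le|\kk|\le K}|\kk|^4\|\Pi_\kk Y\|^2+CN^2\sum_{\substack{k_1+k_2\ge4,\ k_3+k_4\ge4\\|\kk|\le K}}|\kk|^4\|\Pi_\kk Y\|^2+2\|Y-Y_{\le K}\|^2 .
\]
\end{lemma}

\begin{proof}
It suffices to treat finite $K$. Put $F:=Y_{\le K}$, $\cC_2:=-\partial_{12}^2$, $\cC_3:=-\partial_{12}^2-\partial_{13}^2-\partial_{23}^2$, and $U:=(\partial_{12}^2F,\partial_{13}^2F)$. Invariance under permutations gives
\[
\|\cC F\|^2=\tbinom N2\Big(\|\cC_2F\|^2+2(N-2)U+\tbinom{N-2}2\|\partial_{12}\partial_{34}F\|^2\Big),\qquad\|\cC_3F\|^2=3\|\cC_2F\|^2+6U,
\]
as well as $(F,\cC F)=\binom N2(F,\cC_2F)$ and $(F,\cC_3F)=3(F,\cC_2F)$. Eliminating $U$, we obtain
\begin{align*}
\big(F,\cC(\cC-4N-8)F\big)={}&\tbinom N3\big(F,\cC_3(\cC_3-20)F\big)+\tbinom N2\tbinom{N-2}2\|\partial_{12}\partial_{34}F\|^2\\
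&-(N-3)\tbinom N2\big(F,\cC_2(\cC_2-16)F\big).
\end{align*}

Since $F$ is invariant under a quarter turn of the $(1,2)$ plane, only frequencies divisible by $4$ occur under rotations of that plane. Hence the last term is non-positive. On the chaos of order $k$ in $(g_1,g_2)$ the frequencies are at most $k$, so $\partial_{12}$ annihilates the components of $F$ with $k_1+k_2<4$. The same applies to $\partial_{34}$. On the chaos of order $k$ in $(g_1,g_2,g_3)$, the eigenvalues of $\cC_3$ are $l(l+1)$ with $l\le k$. Thus $\cC_3(\cC_3-20)$ is non-positive for $k\le4$ and at most $4k^4$ in general. Odd orders do not occur, by sign invariance. The right-hand side is therefore at most $N^2$ times the first two terms in the lemma.

By Section \ref{sec:laplace}, the spectral measure of $Y$ for $\cC$, and hence that of $F$, is supported on $\{0,4N+8\}\cup[6N-12,\infty)$. Let $\mathcal P$ be the spectral projection onto the half-line. The left-hand side is at least $N^2\|\mathcal PF\|^2$, and $\mathcal PY=DZ^\circ$. The triangle inequality completes the proof.
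\end{proof}

\subsection{Volume representations}\label{sec:representation}

Let $\varphi$ be even with $\varphi(0)=0$, and put $f:=e^{-\varphi}$ and $w(t):=\varphi'(t)/t$. With $u_i:=g_i\cdot\theta$, define
\begin{equation}\label{eq:Y}
Y(G):=\begin{cases}\int_{\R^n}\prod_if(u_i)\,\dint\theta&:\ \prosec=\cap,\\[1mm]
\int_{\R^n}\prod_if(u_i)\,\det\big(\sum_iw(u_i)g_ig_i^*\big)\,\dint\theta&:\ \prosec=|.\end{cases}
\end{equation}
We use two kinds of $\varphi$. The first is $\varphi(t)=|t|^r$, with $r>1$ for projections and with $f=\one_{[-1,1]}$ for $r=\infty$. The second is a \emph{regular} $\varphi$, meaning that $\varphi''$ is smooth, positive, and constant outside a compact set. A linear substitution gives
\begin{equation}\label{eq:factor}
Y(G)=\det(GG^*)^{\pm1/2}\,Y(V),
\end{equation}
and $Y(V)$ is a symmetric function of the row space.

For $\prosec=|$, let $\psi$ be even with $\psi(0)=0$ and $\psi''=w$, so that $t\psi'-\psi=\varphi$. Let $W$ be the Legendre transform of $\theta\mapsto\sum_i\psi(u_i)$. The map $\theta\mapsto x=\sum_i\psi'(u_i)g_i$ is a homeomorphism of $\R^n$, and a diffeomorphism outside null sets. It satisfies $\nabla W(x)=\theta$ and $W(x)=\sum_i\varphi(u_i)$, and its Jacobian is the determinant in \eqref{eq:Y}. Hence $Y=\int e^{-W}\dint x$.

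If $\varphi(t)=|t|^r$ and $n=m$, then $W$ is a multiple of the $p$-th power of the norm with unit ball $G\B_p^N$. So $Y$ is a constant multiple of $\vol_m(G\B_p^N)$. For $\prosec=\cap$ it is a constant multiple of $\vol_m\{\theta:G^*\theta\in\B_p^N\}$. In both cases $Y(V)$ is a constant multiple of $Z$.

Let $Y'$ be the integral \eqref{eq:Y} formed with $G'$. Let $\langle\cdot\rangle$ be the average over $\theta$ with respect to its normalized integrand, and also over an independent copy $\theta'$ when one appears. Then
\begin{equation}\label{eq:cavity}
Y=Y'\langle\omega\rangle,\qquad\omega:=\prod_{i\le4}f(u_i)\sum_{J\subset\{1,\dots,4\}}\det(g_J^*Hg_J)\prod_{i\in J}w(u_i),\qquad H:=\Big(\sum_{i\ge5}w(u_i)g_ig_i^*\Big)^{-1}.
\end{equation}
For sections only the term $J=\emptyset$ is present. If $\zeta_1,\dots,\zeta_4$ are independent with law $\mathcal N(0,H)$, then the term indexed by $J$ equals $\E_\zeta F_J$, where
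\begin{equation}\label{eq:FJ}
F_J:=\frac1{|J|!}\Big(\det(g_i\cdot\zeta_j)_{i,j\in J}\Big)^2\prod_{i\le4}f(u_i)\prod_{i\in J}w(u_i).
\end{equation}
Finally, for $\prosec=|$ the matrix $H$ is the Hessian of the function $W$ associated with $G'$. Integration by parts in $x$ gives
\begin{equation}\label{eq:stein}
\big\langle(v\cdot\theta)F(\theta)\big\rangle=\big\langle v\cdot H\nabla F(\theta)\big\rangle,\qquad v\in\R^n.
\end{equation}
This holds for Lipschitz $F$ with compact support in an open set on which $H$ is bounded. If $\varphi$ is regular, it also holds for polynomials.

\subsection{Computations of moments}\label{sec:moments}

\begin{proof}[Proof of Theorem \ref{thm:Q}]
Passing to $E^\perp$ changes $Q$ by a constant, so assume $m\le N/2$. Up to sign, $\partial_{ij}Q=4P_{ij}(P_{ii}-P_{jj})$. The upper left $4\times4$ block of $P$ has the law of $(A+B)^{-1/2}A(A+B)^{-1/2}$, where $A,B$ are independent Wishart matrices with $m$ and $d$ degrees of freedom. Hence the same block of $N(P-\alpha\Id)/\sqrt{m(1-\alpha)}$ has the law of
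\[
\Big(\frac{A+B}N\Big)^{-1/2}M\Big(\frac{A+B}N\Big)^{-1/2},\qquad M:=\frac{(1-\alpha)A-\alpha B}{\sqrt{m(1-\alpha)}}.
\]
The outer factors tend to $\Id$ in every $L^j$. The entries of $M$ have bounded moments, and its two diagonal $2\times2$ blocks are independent. Furthermore,
\[
\E M_{12}^2(M_{11}-M_{22})^2=4(m+2)/m+o(1).
\]
This follows from the central limit theorem if $m\to\infty$. For fixed $m$ it follows from $\E(x\cdot y)^2(|x|^2-|y|^2)^2=4m(m+2)$ for independent standard Gaussian $x,y\in\R^m$.

Thus the variables $(\partial_{ij}Q)^2$, divided by their mean, are bounded in $L^2$ and asymptotically uncorrelated for disjoint pairs. So $\Var|\nabla Q|^2=o((\E|\nabla Q|^2)^2)$, and Meckes' theorem applies. The variance follows from $(4N+8)\Var Q=\binom N2\E(\partial_{12}Q)^2$.
\end{proof}

For the rest of this subsection and in the next, $n=m$, $\varphi(t)=|t|^r$, and projections of the cube are excluded. The fourth moment of $\nu_{t,\lambda}$ is $y_t:=v_tv_{t+2}$.

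\begin{lemma}\label{lem:beta}
The function $\beta$ is well defined. It extends to a continuous function without zeros on $[0,1]$, with $\beta(0)=r-2$. For $r=\infty$ the same holds on $(0,1]$.
\end{lemma}

\begin{proof}
Each $v_t$ decreases strictly in $\lambda$ from $t+1$ to $0$, and by scaling the ratios $v_t/v_{t'}$ extend continuously to $\lambda=\infty$. So the defining equation has a unique solution $\lambda(\alpha)$, which is continuous with $\lambda(0)=0$ and $\lambda(1)=\infty$. For $r<\infty$, integration by parts gives $1-v_0=\lambda r\int|x|^r\dint\nu_{0,\lambda}$ and $3v_0-y_0=\lambda r\int|x|^{r+2}\dint\nu_{0,\lambda}$. Hence
\begin{equation}\label{eq:ibp}
3v_0-y_0=v_r(1-v_0),
\end{equation}
and $v_r/v_0\to3$ as $\lambda\to\infty$.

For projections, $\beta=(v_{r-2}-v_0)/(\alpha v_{r-2}+(1-\alpha)v_0)$. The claims follow because $v_t/v_0$ increases strictly in $t$, also at $\lambda=\infty$.

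For sections, \eqref{eq:ibp} gives $\beta=(v_r-3v_0)/v_0^2$, which tends to $r-2$ as $\alpha\to0$. For $\lambda\in(0,\infty]$, the logarithm of the rescaled density of $\nu_{0,\lambda}$ is a concave or convex, non-affine function of $x^2$. So this density crosses the Gaussian density of the same variance at exactly two values $x^2=z_1,z_2$. Integrating the difference against $(x^2-z_1)(x^2-z_2)$ shows that $y_0\ne3v_0^2$.
\end{proof}

Let $\widehat\P$ be the law of $(G,\theta)$ whose density is proportional to the Gaussian density times the integrand in \eqref{eq:Y}. Put $\lambda:=|\theta|^r$, or $\lambda:=|\theta|$ if $r=\infty$. Put $a_i:=u_i/|\theta|$, and let $b_i$ be the component of $g_i$ orthogonal to $\theta$. For projections, the product structure in the next lemma parallels the description of the curvature measures of $\B_p^N$ in \cite{KMP}.

\begin{lemma}\label{lem:planted}
Under $\widehat\P$, the joint law of $\lambda$ and all $|a_i|,|b_i|$ is as follows.
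\begin{itemize}
\item[(i)] Each index receives a label $t_i$. For sections all labels are $0$, and we put $e_i:=0$. For projections, $d$ labels $0$, $m-1$ labels $r-2$, and one label $r$ are arranged uniformly at random, independently of $\lambda$, and $e_i$ is the indicator of the second class. Given $\lambda$ and the labels, all variables are independent, with $a_i\sim\nu_{t_i,\lambda}$ and $|b_i|^2\sim\chi^2_{m-1+2e_i}$.
\item[(ii)] We have $|a|^2\sim\chi^2_{d'}$, where $d':=d$ for sections and $d':=d+2$ for projections. The variable $\lambda\|a\|_r^r$ is Gamma distributed with shape $m/p$. If $r=\infty$, then instead $(\lambda\|a\|_\infty)^m$ is uniform on $[0,1]$.
\end{itemize}
\end{lemma}

\begin{proof}
For sections, (i) is immediate. For projections, the Cauchy--Binet formula writes the determinant as $\sum_{|I|=m}\det(G_I)^2\prod_{i\in I}w(u_i)$. Expand $\det G_I$ along the row $a$. The mixed terms of the square are odd in some $a_j$ and do not contribute. The remaining terms are $a_j^2\det(b_{I\setminus\{j\}})^2$ with $j\in I$, which gives (i).

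For (ii), integrate out $|\theta|$ first. This produces the stated Gamma or uniform variable. It leaves a weight on $a$ that is homogeneous of degree $-m$ for sections and $2-m$ for projections.
\end{proof}

\begin{lemma}\label{lem:cov}
If $m\to\infty$, and $\liminf\alpha>0$ in the case $r=\infty$, then
\[
\Cov(Z,Q)/\E Z\sim\pm\,\alpha\beta(\alpha)\,d(d+2)/N^3 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:factor}, under $\widehat\P$ the subspace $E$ has density $Z/\E Z$. Moreover, $|g_1|^2$ is $P_{11}$ times an independent $\chi^2_{N\pm1}$ variable. Since $Z$ is constant for $r=2$,
\begin{equation}\label{eq:Delta}
\frac{\Cov(Z,Q)}{\E Z}=\frac{N\Delta}{(N\pm1)(N\pm1+2)},
\end{equation}
where $\Delta$ is $\widehat\E|g_1|^4$ minus its value for $r=2$. For $r=2$ the direction of $a$ is uniform, and for projections the single special label is at $j$ with probability $a_j^2/|a|^2$. Lemma \ref{lem:planted} thus yields
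\[
\Delta=\widehat\E a_1^4-\frac{3d'(d'+2)}{N(N+2)}+4\cdot\one\{\prosec=|\}\Big(\widehat\E a_1^2e_1-\frac{(d+2)(m-1)}{N(N+2)}\Big).
\]
Let $\bar v(\lambda)$ and $\bar y(\lambda)$ be the conditional means of $a_1^2$ and $a_1^4$ given $\lambda$. Comparing with the moments of $|a|^2\sim\chi_{d'}^2$ gives
\[
\widehat\E\bar v=\frac{d'}N,\qquad\widehat{\Var}\,\bar v\le\frac{2d'}{N^2},\qquad\widehat\E\bar v^2\sim\frac{d'(d'+2)}{N^2},\qquad\widehat\E\bar v^4\le C\Big(\frac{d'}N\Big)^4 .
\]
We may assume $\alpha\to\alpha_0$. Then $\bar v\to1-\alpha_0$, and hence $\lambda\to\lambda(\alpha_0)$, in probability.

\emph{Case $\alpha_0>0$.} By uniform integrability, ratios such as $\bar y/\bar v^2$ and $v_0/\bar v$ may be replaced by their limits at $\lambda(\alpha_0)$. For sections this gives $\Delta\sim d(d+2)N^{-2}(y_0/v_0^2-3)$, as required. For projections, $\widehat\E a_1^2e_1=\widehat\E[\bar v-\frac dNv_0-\frac1Nv_r]$, so
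\[
\frac{N^2\Delta}{d+2}=d\Big(\frac{\bar y}{\bar v^2}-3\Big)-4d\Big(\frac{v_0}{\bar v}-1\Big)+4\Big(\frac{\bar y}{\bar v^2}-\frac{v_r}{\bar v}\Big)+o(d).
\]
The last bracket vanishes if $\alpha_0=1$, and it is $o(d)$ otherwise. Also, $\bar y/\bar v^2=3v_0/\bar v$ in the limit. For $\alpha_0<1$ this follows from \eqref{eq:ibp} and $\alpha_0v_{r-2}=(1-\alpha_0)(1-v_0)$. For $\alpha_0=1$ it follows from $v_r/v_0\to3$. The right-hand side is therefore
\[
d(1-v_0/\bar v)+o(d)=d\,\alpha_0\beta(\alpha_0)+o(d).
\]

\emph{Case $\alpha_0=0$.} Chebyshev's inequality gives $\widehat\P[\lambda>\eta]=O(1/N)=o(\alpha)$ for each $\eta>0$. By \eqref{eq:ibp}, $3-y_0=(3+v_r)(1-v_0)$, and $v_r(0)=r+1$. For sections, $\widehat\E(1-v_0)=\alpha$, so
\[
\Delta=-(r+4)\alpha+6\alpha+o(\alpha)=-(r-2)\alpha+o(\alpha).
\]
For projections, the value of $\widehat\E\bar v$ gives $\widehat\E(1-v_0)\sim(r-1)\alpha$. With $y_{r-2}(0)=r^2-1$ we get $\widehat\E a_1^4=3-3r\alpha+o(\alpha)$. Hence
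\[
\Delta=-3r\alpha+6\alpha+4(r-2)\alpha+o(\alpha)=(r-2)\alpha+o(\alpha).\qedhere
\]
\end{proof}

\subsection{Overlap estimates}\label{sec:overlap}

In this subsection
\begin{equation}\label{eq:range}
N^\gamma\le m\le N-N^{1-\delta},\qquad\Lambda:=N^\varepsilon,\qquad m_*:=\min\{m,d\}.
\end{equation}
Here $\varepsilon>0$ is small in terms of $\gamma$ and $p$, and $\delta>0$ is small in terms of $\varepsilon$ and $p$. The exponents $c,C$ do not depend on $\varepsilon$ or $\delta$. Lemma \ref{lem:planted} and the following lemma also apply to the law $\widehat\P'$ built from $G'$, with $N-4$ in place of $N$.

\begin{lemma}\label{lem:lambda}
If $r<\infty$, then $\widehat\P[\lambda\notin[\alpha/\Lambda,\alpha\Lambda]]\le\Lambda^{-cm_*}$. If $r=\infty$, then $\widehat\P[\lambda\notin[c,\Lambda]]$ is negligible.
\end{lemma}

\begin{proof}
Let $r<\infty$. Given $\lambda$, with probability at least $1/2$, we have $|a|^2\asymp N\min\{1,\lambda^{-2/r}\}$ and $\lambda\|a\|_r^r\asymp N\min\{1,\lambda\}$. On this event, $\lambda<\alpha/\Lambda$ implies $\lambda\|a\|_r^r\le Cm/\Lambda$. Likewise $\lambda>\alpha\Lambda$ implies $\lambda\|a\|_r^r/|a|^2\ge\alpha\Lambda^{2c}$, so that $\lambda\|a\|_r^r\ge m\Lambda^c$ or $|a|^2\le N\Lambda^{-c}$. Each of these three events has probability at most $\Lambda^{-cm_*}$, by Lemma \ref{lem:planted}(ii) and $N/d\le N^\delta$.

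Let $r=\infty$. Then $\lambda>\Lambda$ implies $|a|^2\le N/\Lambda^2$. For small $c$, the event $\lambda<c$ implies $|a|^2\ge d+m/2$ with conditional probability at least $1/2$. Both consequences have negligible probability.
\end{proof}

Let $\rho$ be the cosine of the angle between $\theta$ and $\theta'$.

\begin{proposition}\label{prop:overlap}
There is a set $\cG$ of pairs $(G',\theta)$ with the following properties.
\begin{itemize}
\item[(a)] On $\cG$ we have $\lambda\le\alpha\Lambda^2$ and, for projections, $\|H\|_\op\le\Lambda^C|\theta|^{2-r}/N$.
\item[(b)] $\|Y'\|\le\Lambda^C\|Y\|$.
\item[(c)] The following are negligible multiples of $\|Y\|^2$:
\[
\big\|Y'\langle\omega\one_{\cG^c}\rangle\big\|^2\qquad\text{and}\qquad\E\Big[Y'^2\big\langle\one_\cG(\theta)\one_\cG(\theta')\one\{|\rho|>\Lambda^C/\sqrt m\}\big\rangle\Big].
\]
\end{itemize}
\end{proposition}

\begin{proof}[Proof for sections]
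Put $\cG:=\{\lambda\le\alpha\Lambda^2\}$. Introduce coordinates $\tau,\tau',s$ by
\[
|\theta|^2=\tau^2\cosh s,\qquad|\theta'|^2=\tau'^2\cosh s,\qquad\rho=\tanh s.
\]
Let $\Psi(s):=\E f(\tau X)f(\tau'X')$, where $X,X'=(e^{s/2}z_1\pm e^{-s/2}z_2)/\sqrt2$, and put $R(s):=\Psi(s)/\Psi(0)$. The cosine of two independent uniform directions has density $c_m(1-\rho^2)^{(m-3)/2}$, with $c_m\le\sqrt m$. Hence, for $F\ge0$ depending on $(\tau,\tau',s)$,
\begin{equation}\label{eq:two}
\E\big[Y'^2\langle F\rangle\big]=c_m(\E Y')^2\;\E_{\tau,\tau'}\int_\R F\,R(s)^{N-4}\cosh s\,\dint s,
\end{equation}
where $\tau,\tau'$ are independent with the law of $|\theta|$ under $\widehat\P'$. The function $R$ is even, and it is log-concave by \eqref{eq:B}. In particular $R\le1$.

We have $\Psi(s)\le C/(\tau\sqrt{\cosh s})$ and $\Psi(0)\ge c/((1+\tau)(1+\tau'))$. Using $R^{N-4}\le R^4$, we find
\[
\int_\R R^{N-4}\cosh s\,\dint s\le C\tau^{-4}(1+\tau)^4(1+\tau')^4 .
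\]
By Lemma \ref{lem:planted}(ii), this bound has second moment at most $N^C$. By the Cauchy--Schwarz inequality, we may therefore restrict \eqref{eq:two} to $\tau,\tau'$ whose parameters $\lambda,\lambda'$ lie in the range of Lemma \ref{lem:lambda}.

Fix such $\tau,\tau'$, and put $v:=v_0(\lambda)$ and $v':=v_0(\lambda')$. The density of $(X,X')$ is $\frac1{2\pi}\exp(-\frac12(x^2+x'^2)\cosh s+xx'\sinh s)$. Differentiating it gives
\[
R''(0)=-\tfrac12\big(v(1-v')+v'(1-v)\big)\le-c\alpha\Lambda^{-3}.
\]
Also $|R^{(4)}|\le C\alpha\Lambda^3$ on $[-1,1]$. Indeed, $\Psi(0)\ge c\Lambda^{-2}$, and $|1-f(\tau x)f(\tau'x')|$ is at most $\alpha\Lambda(|x|^r+|x'|^r)$, or at most $1\le C\alpha$ if $r=\infty$.

For $s_0:=\Lambda^2/\sqrt m$, Taylor's formula now gives $R(s_0)^{N-4}\le e^{-c\Lambda}$. By log-concavity, $R(s)^{N-4}\le e^{-c\Lambda|s|/s_0}$ for $|s|\ge s_0$, so this region is negligible as well. We have shown that $\E[Y'^2\langle\one_{\cG^c}+\one\{|\rho|>s_0\}\rangle]$ is a negligible multiple of $\|Y'\|^2$.

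On $\cG$ we have $\E_g\omega\ge\Lambda^{-C}$. Thus $\|Y\|^2\ge\Lambda^{-C}\E[Y'^2\langle\one_\cG\rangle^2]$, which gives (b). Since $\omega\le1$, (c) follows.
\end{proof}

\begin{proof}[Proof for projections]
Adding columns decreases $W$, so $Y'\le Y$ and (b) holds.

\emph{Step 1: a crude moment bound.} We claim that
\begin{equation}\label{eq:crude}
(\E Y^4)^{1/4}\le N^{C\delta m_*}\,\E Y,
\end{equation}
and likewise for $Y'$. For $m>N/2$, use \eqref{eq:factor} and \eqref{eq:supinf}. The factor $\det(GG^*)^{1/2}$ is a product of independent $\chi$ variables and costs only $N^C$.

For $m\le N/2$, Urysohn's inequality \cite{Schneider} bounds $\vol_m(G\B_p^N)$ by $\kappa_m(Cm^{-1/2}(\sum_i|g_i|^r)^{1/r})^m$. By Minkowski's inequality, this has $L^4$ norm at most $(CN^{1/r}/\sqrt m)^m$. On the other hand, $\B_p^N\supset N^{-1/p}\B_\infty^N$ and $\vol_m(G\B_\infty^N)=2^m\sum_{|I|=m}|\det G_I|$. So $\E\vol_m(G\B_p^N)\ge(cN^{1/r}/\sqrt m)^m$, which proves \eqref{eq:crude}.

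\emph{Step 2: the set $\cG$.} Let $\cG$ be defined by three conditions.
\begin{itemize}
\item[(G1)] $\|G'\|_\op\le\Lambda\sqrt N$, and every matrix obtained from $G'$ by deleting at most $d/4$ columns has $s_{\min}\ge\sqrt N/\Lambda$.
\item[(G2)] $\alpha/\Lambda\le\lambda\le\alpha\Lambda$.
\item[(G3)] At most $d/4$ indices $i\ge5$ satisfy $|a_i|\notin[\Lambda^{-2},\Lambda^2]$.
\end{itemize}
On $\cG$, we have $w(u_i)\ge\Lambda^{-C}|\theta|^{r-2}$ for all but $d/4$ indices. Together with (G1), this gives (a).

By \eqref{eq:smin} and a union bound over at most $(4eN/d)^{d/4}$ submatrices, (G1) fails with probability at most $\Lambda^{-cd}$. By \eqref{eq:crude} and the Cauchy--Schwarz inequality, it fails under $\widehat\P$ and $\widehat\P'$ with probability at most $\Lambda^{-cm_*}$. Condition (G2) is covered by Lemma \ref{lem:lambda}. Under (G1), at most $N/\Lambda^2\le d/8$ of the $|a_i|$ with $i\ge5$ exceed $\Lambda^2$. Given $\lambda\le\Lambda$ and the labels, the events $|a_i|<\Lambda^{-2}$ are independent and have probability at most $\Lambda^{-c}$. So $d/8$ of them occur with probability at most $(8eN\Lambda^{-c}/d)^{d/8}$.

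Altogether, $\cG^c$ has probability at most $\Lambda^{-cm_*}$ under both laws. Put $Y_0:=Y'\langle\omega\one_{\cG^c}\rangle$, so that $0\le Y_0\le Y$. Then
\[
\E Y_0^2\le(\E Y_0)^{1/2}(\E Y^3)^{1/2}\le\Lambda^{-cm_*}N^{C\delta m_*}(\E Y)^2,
\]
which proves the first part of (c). In the same way, $\E[Y'^2\langle\one_{\cG^c}\rangle]$ is a negligible multiple of $\|Y'\|^2$.

\emph{Step 3: the overlap.} Fix $G'$ satisfying (G1) and a unit vector $v$. Regard $\cG$ as a set of vectors $\theta$, and put $\Phi(\theta):=(1-N^{10}\operatorname{dist}(\theta,\cG))_+$. Near the support of $\Phi$, conditions (G2) and (G3) hold with the bounds on $\lambda$ and $|a_i|$ changed by at most a factor $2$. There $\|H\|_\op\le h_0:=\Lambda^C\alpha^{2/r}/m$.

Apply \eqref{eq:stein} to $F=\Phi\cdot(v\cdot\theta)^{2l-1}$. Since $\nabla\Phi=0$ almost everywhere on $\cG$,
\[
\big\langle\Phi\,(v\cdot\theta)^{2l}\big\rangle\le(2l-1)h_0\big\langle\Phi\,(v\cdot\theta)^{2l-2}\big\rangle+N^{C_l}\langle\one_{\cG^c}\rangle .
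\]
Iterate this, take $v=\theta'/|\theta'|$, and use (G2). For every fixed $l$ we get
\[
\big\langle\one_\cG(\theta)\one_\cG(\theta')\rho^{2l}\big\rangle\le C_l(\Lambda^C/m)^l+N^{C_l}\langle\one_{\cG^c}\rangle ,
\]
with $C$ independent of $l$. Markov's inequality and Step 2 give the second part of (c).
\end{proof}

\subsection{Proof of the approximation theorem}\label{sec:approx}

Suppose first that we are not projecting the cube. By Lemma \ref{lem:cov} and Theorem \ref{thm:Q}, the coefficient of $Q-\E Q$ in the orthogonal expansion of $Z/\E Z$ is asymptotic to $\pm\beta(\alpha)/(8\alpha)$. This component has norm of order $dN^{-3/2}$. It remains to prove
\begin{equation}\label{eq:goal}
\E|Z^\circ|=o(dN^{-3/2})\,\E Z .
\end{equation}
Passing to subsequences, we may treat the ranges $d\ge N^{1-\delta}$ and $d<N^{1-\delta}$ separately.

\begin{proof}[Proof of \eqref{eq:goal} in the range \eqref{eq:range}]
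Fix $\kk$, and let $\ell$ be the number of its non-zero entries. Let $(G',\theta)\in\cG$.

For projections, let $h:=\Lambda^C|\theta|^{2-r}/N$ be the bound in Proposition \ref{prop:overlap}(a). As $\omega$ is a polynomial of degree at most $4$ in $H$, Lagrange interpolation writes it as a combination, with universal coefficients, of its values at $H+jh\Id$ for $j=1,\dots,5$. So $\omega$ is a fixed linear combination of averages $\E_\zeta F_J$, in which the covariance of the $\zeta_i$ lies between $h\Id$ and $6h\Id$. Each $F_J$ depends only on the projections of $g_1,\dots,g_4$ onto $\cV:=\operatorname{span}(\theta,\zeta_1,\dots,\zeta_4)$. For sections we only have $F_\emptyset$, and $\cV:=\R\theta$.

If $i\notin J$ and $k_i\ne0$, the factor $f(u_i)$ in \eqref{eq:FJ} may be replaced by $f(u_i)-1$ without changing $\Pi_\kk F_J$. We have $|f(u_i)-1|\le\lambda|a_i|^r$, or $|f(u_i)-1|\le C\alpha$ if $r=\infty$. Hence \eqref{eq:indritz} and Hadamard's inequality give
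\[
\|\Pi_\kk F_J\|\le C(1+|\kk|)^{10}\prod_{i\notin J,\ k_i\ne0}\alpha\Lambda^2\ \prod_{i\in J}|\theta|^{r-2}|\zeta_i|^2 .
\]
Since $|\theta|^{r-2}hm=\Lambda^C\alpha$, the right-hand side has $L^4$ norm in $\zeta$ at most $(1+|\kk|)^{10}\Lambda^C\alpha^\ell$.

Now take two independent copies, with subspaces $\cV$ and $\cV'$. Except with negligible probability, the directions of all $\zeta_i,\zeta_i'$ have inner products at most $\Lambda/\sqrt m$ in absolute value with each other and with the directions of $\theta,\theta'$. If also $|\rho|\le\Lambda^C/\sqrt m$, then $\|P_\cV P_{\cV'}\|_\op\le\Lambda^C/\sqrt m$.

Write $\|\Pi_\kk(Y'\langle\omega\one_\cG\rangle)\|^2$ as an average over the two copies. Then \eqref{eq:gebelein} and Proposition \ref{prop:overlap} give
\[
\|\Pi_\kk Y\|^2\le(1+|\kk|)^{20}\Lambda^C\Big(\alpha^{2\ell}\big(\Lambda^C/\sqrt m\big)^{|\kk|}+\eta_N\Big)\|Y\|^2,
\]
where $\eta_N$ is negligible and does not depend on $\kk$.

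The ball $\B_p^N$ lies between two Euclidean balls whose radii have ratio at most $\sqrt N$. Therefore $|\nabla\log Y|\le m\sqrt N/s_{\min}(G)$. Under the weight $Y^2$, the matrix $GG^*$ is Wishart with $N\pm2$ degrees of freedom, so $\operatorname{tr}(GG^*)^{-1}$ has mean at most $N$. Thus $\E|\nabla Y|^2\le N^4\|Y\|^2$.

Apply Lemma \ref{lem:symmetry} with $K=N^7$, together with \eqref{eq:sobolev}. In the first sum $\ell\ge1$ and $|\kk|\ge6$. In the second, $\ell\ge2$ and $|\kk|\ge8$. We obtain
\[
\|Z^\circ\|^2\le\Lambda^C\Big(\frac{N\alpha^2}{m^3}+\frac{N^2\alpha^4}{m^4}+\frac1{N^3}\Big)\|Z\|^2\le\frac{3\Lambda^C}{Nm}\|Z\|^2 .
\]
Since $\|Z\|^2\le2(\E Z)^2+\|Z^\circ\|^2$, small $\varepsilon$ gives $\|Z^\circ\|^2\le N^{-1-\gamma/2}(\E Z)^2$. On the other hand $d^2/N^3\ge N^{-1-2\delta}$, so \eqref{eq:goal} follows for $\delta<\gamma/4$.
\end{proof}

In small codimension we use Fourier inversion, which is a classical tool for sections (see \cite{MP}); compare also the formula for hyperplane projections in \cite{BN}.

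\begin{proof}[Proof of \eqref{eq:goal} for $d<N^{1-\delta}$]
Now let $n=d$ and $E=\ker G$.

\emph{Step 1: reduction to a regular $\varphi$.} Put $f_0(t):=e^{-|t|^r}$, or $f_0:=\one_{[-1,1]}$ if $r=\infty$. For projections put $f_1(t):=-f_0'(t)/t$. Let $\phi$ be the characteristic function of the density proportional to $f_0$ for sections, and to $f_1$ for projections. It is smooth, $\phi''(0)<0$, and $|\phi(t)|\le C|t|^{-c}$.

By Section \ref{sec:representation}, $Z$ is proportional to $\int_E\prod_if_0(x_i)\,\dint x$ for sections. For projections it is proportional to
\[
\sum_{|J|=d}\frac{\det(G_J)^2}{\det(GG^*)}\int_E\prod_{i\in J}f_0(x_i)\prod_{i\notin J}f_1(x_i)\,\dint x ,
\]
by the Cauchy--Binet formula and the identity for complementary minors. The Fourier transforms satisfy $\hat f_1'(t)=-t\hat f_0(t)$. Fourier inversion, justified by convolving with a narrow Gaussian and dominated convergence, shows that $\det(GG^*)^{\pm1/2}Z$ is a constant multiple of
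\begin{equation}\label{eq:fourier}
\int_{\R^d}\prod_i\phi(u_i)\,\dint\theta\quad(\prosec=\cap),\qquad
\int_{\R^d}\sum_{|J|=d}\det(G_J)^2\prod_{i\in J}\frac{-\phi'(u_i)}{u_i}\prod_{i\notin J}\phi(u_i)\,\dint\theta\quad(\prosec=|).
\end{equation}
Choose a regular $\varphi$ that equals $-\log\phi$ on some interval $[-\eta,\eta]$, and let $Y$ be given by \eqref{eq:Y}. The integrands of \eqref{eq:fourier} and \eqref{eq:Y} coincide when $\max_i|u_i|\le\eta$.

Fix $\theta$, take absolute values term by term, and average over $G$. The conditional mean of $\det(G_J)^2$ given $a$ is $(d-1)!\sum_{j\in J}a_j^2$. So each integrand becomes a sum of products of $N$ one-dimensional Gaussian integrals.
\begin{itemize}
\item If $|\theta|^2\le N^{-\delta/2}$, each factor is at least $c$, and the part coming from $|u_i|>\eta$ is at most $C\exp(-cN^{\delta/2})$. The difference of the integrands thus contributes a negligible multiple of $\E Y$.
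\item If $|\theta|^2>N^{-\delta/2}$, use that $\E|\phi(tz)|$ and $\E f(tz)$ are at most $(1+t^2)^{-c}$, and that $\phi'(t)/t$ and $w$ are bounded. The contribution is at most $N^{Cd}\exp(-cN^{1-\delta/2})$, whereas $\E Y\ge N^{-Cd}$.
\end{itemize}
Put $\tilde Z:=Y(V)$. By \eqref{eq:factor} and independence, $Z/\E Z-\tilde Z/\E\tilde Z$ is negligible in $L^1$. As $Q\le N$ and $\Var Q\ge cN^{-3}$, the components along $Q$ also differ negligibly. So it suffices to prove \eqref{eq:goal} for $\tilde Z$.

\emph{Step 2: the regular case.} Let $\varsigma:=s_{\min}(G')$. For unit vectors $v$ and fixed $l$,
\[
\big\langle(v\cdot\theta)^{2l}\big\rangle\le C_l\,\varsigma^{-2l}.
\]
For projections this follows from \eqref{eq:stein}, since $\|H\|_\op\le C\varsigma^{-2}$. For sections the potential is even with Hessian at least $c\varsigma^2\Id$. The moments of linear functionals are then bounded by those of the corresponding Gaussian \cite[Theorem 5.1]{BL}.

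The same bound holds for $\zeta_i\sim\mathcal N(0,H)$. Put $\Theta:=(\theta,\zeta_1,\dots,\zeta_4)$, or $\Theta:=\theta$ for sections, and let $\Theta'$ be an independent copy. All fixed moments of $|\Theta|$ and $|\Theta^*\Theta'|$ are bounded at the scales $\sqrt d/\varsigma$ and $\sqrt d/\varsigma^2$, respectively.

By \eqref{eq:FJ}, $\omega=\E_\zeta F(g^*\Theta)$ for a fixed smooth function $F$ whose derivatives are $O((1+|x|)^8)$. The chain rule gives, for $l\in\{6,8\}$,
\[
\E_g\big|\nabla_g^l\langle\omega\rangle\big|^2\le C\Big\langle\E_{\zeta,\zeta'}\,|\Theta^*\Theta'|^l(1+|\Theta|)^8(1+|\Theta'|)^8\Big\rangle\le C\Big(\frac{\sqrt d}{\varsigma^2}\Big)^l\Big(1+\frac d{\varsigma^2}\Big)^8 .
\]
Under the weight $Y'^2$, the matrix $G'G'^*$ is Wishart with $N-4\pm2$ degrees of freedom. So \eqref{eq:smin} yields
\[
\E|\nabla_g^lY|^2\le C(d/N^2)^{l/2}\|Y'\|^2 .
\]
Under the same weight, $\varsigma\ge c\sqrt N$ with probability at least $1/2$. On that event $\E_g\langle\omega\rangle\ge c$, because $\omega\ge\prod_{i\le4}f(u_i)$ and $\langle|\theta|^2\rangle\le C$. Hence $\|Y'\|\le C\|Y\|$. Lemma \ref{lem:symmetry} with $K=\infty$ and \eqref{eq:sobolev} now give
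\[
\|\tilde Z^\circ\|^2\le C\Big(\frac{d^3}{N^5}+\frac{d^4}{N^6}\Big)\|\tilde Z\|^2\le C\frac{d^2}{N^4}\|\tilde Z\|^2 .
\]
As before, $\|\tilde Z\|^2\le2(\E\tilde Z)^2+\|\tilde Z^\circ\|^2$, and \eqref{eq:goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx} for projections of the cube]
Here $Z=2^m\sum_{|I|=m}|\det V_I|$. By the identity for complementary minors, $2^{-m}Z$ is unchanged when $E$ is replaced by $E^\perp$. So assume $m\le N/2$, and put
\[
Y:=\sum_I|\det G_I|=2^{-m}\det(GG^*)^{1/2}Z .
\]
Under the weight $Y$, the law of $|g_1|^2$ is $\chi^2_{m+1}$ with probability $\alpha$, and $\chi^2_m$ otherwise. Thus \eqref{eq:Delta} holds with
\[
\Delta=m(m+2)+\alpha(2m+3)-m(m+2)\frac{(N+1)(N+3)}{N(N+2)}=-\frac{\alpha d}{N+2}.
\]
By Theorem \ref{thm:Q}, the component of $Z/\E Z$ along $Q-\E Q$ has coefficient asymptotic to $\beta(\alpha)/(8\alpha)$ and squared norm asymptotic to $1/(8N)$. It suffices to show that $\Var Z/(\E Z)^2\sim1/(8N)$.

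Put $R_x:=\sqrt\pi\,\Gamma(\frac x2+1)/\Gamma(\frac{x+1}2)$, so that $R_j=\prod_{i\le j}\E\chi_i^2/(\E\chi_i)^2$. Apply the Gram--Schmidt procedure, starting with the common columns. This gives
\[
\E|\det G_I\det G_J|=(\E|\det G_I|)^2R_m/R_{|I\setminus J|}.
\]
Similarly, $\E\det(GG^*)=(\E\det(GG^*)^{1/2})^2R_N/R_d$. Therefore
\[
\frac{\E Z^2}{(\E Z)^2}=\frac{R_mR_d}{R_NR_\mu}\;\E\frac{R_\mu}{R_l},
\]
where $l$ is hypergeometric with mean $\mu=md/N$ and variance $\mu^2/(N-1)$.

Stirling's series gives $\log R_x=\frac12\log\frac{\pi x}2+\frac1{4x}+\epsilon(x)$, with $\epsilon^{(j)}(x)=O(x^{-2-j})$. Since $1/\mu=1/m+1/d$ and $m-\mu=m^2/N$, the first factor is $1-\frac1{4N}+O(\frac1{mN})$.

The variable $l$ has the law of a sum of independent Bernoulli variables \cite{VM}. So $\P[l<\mu/2]$ is negligible, and $\E|l-\mu|^3\le C(\Var l+(\Var l)^{3/2})=o(\mu^3/N)$. By Taylor's formula, the second factor is $1+\frac3{8N}+o(\frac1N)$. The product is $1+\frac1{8N}+o(\frac1N)$, as required.
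\end{proof}

\subsection{From the structural results to the volume}\label{sec:final}

It remains to treat very small dimensions. There a quantitative form of the linearization in \cite{PTT} suffices.

\begin{lemma}\label{lem:small}
Let $r\in[1,\infty)\setminus\{2\}$. Then $s_m^2\to(r-2)^2/8$ as $m\to\infty$. Moreover, there is $\gamma=\gamma(r)>0$ such that, for $m\le N^\gamma$,
\[
\frac{\sqrt N}{s_m}\Big(\frac Z{\E Z}-1\Big)\xrightarrow[N\to\infty]{\dint}\mathcal N(0,1).
\]
\end{lemma}

\begin{proof}
Let $n=m$ and $\mu:=\E|z|^r$, and define $h(\theta):=(\frac1{N\mu}\sum_i|g_i\cdot\theta|^r)^{1/r}$. For a unit vector $\theta$, the Marcinkiewicz--Zygmund inequality bounds the $L^l$ norm of $h(\theta)^r-1$ by $Cl^C/\sqrt N$ for all $l\ge2$. So $|h(\theta)-1|\le N^{-2/5}$ except with probability $\exp(-N^c)$.

Use a $1/N$-net, the convexity of $h$, and the same argument for $r=2$. For small $\gamma\le1/20$, the event
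\[
\mathcal A:=\Big\{\sup_{|\theta|=1}|h(\theta)-1|\le CN^{-2/5},\ \ \|GG^*/N-\Id\|_\op\le CN^{-2/5}\Big\}
\]
fails with probability at most $\exp(-N^c/2)$.

Let $K$ be the body $\{h\le1\}$ for sections, and the body with support function $h$ for projections. Then
\[
\frac Z{z_N}=\det(GG^*/N)^{\mp1/2}\int\rho_K^m\,\dint\sigma,\qquad z_N:=\kappa_m\big(N^{1/r-1/2}\mu^{1/r}\big)^{\pm m},
\]
where $\rho_K$ is the radial function. For sections $\rho_K=1/h$. For projections, $\rho_K(x)$ is the infimum of $h(u)/(u\cdot x)$ over unit vectors $u$ with $u\cdot x>0$. On $\mathcal A$, only vectors $u$ within angle $CN^{-1/5}$ of $x$ matter. By convexity $h(u)\ge\nabla h(x)\cdot u$, so
\[
h(x)-CN^{-1/5}|\nabla_{\mathbb S}h(x)|\le\rho_K(x)\le h(x).
\]
The spherical gradient of $h^r$ at $x$ is an average of $N$ independent centered vectors. Hence $\E[\one_{\mathcal A}|\nabla_{\mathbb S}h(x)|^2]\le Cm/N$.

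Expanding $h^{\pm m}$ and the determinant to first order, we find
\[
\frac Z{z_N}=1\pm\frac1N\sum_{i=1}^N\big(\Xi(g_i)-\E\,\Xi(g_i)\big)+\mathcal R,\qquad\Xi(x):=\frac mr\,\frac{|x|^r}{\E|g_1|^r}-\frac{|x|^2}2,
\]
with $\E[\one_{\mathcal A}|\mathcal R|]\le Cm^2N^{-7/10}=o(N^{-1/2})$. Since $Z/z_N\le(CN)^m$ always, $\E[\one_{\mathcal A^c}|\mathcal R|]$ is negligible for small $\gamma$. In particular, $\E Z/z_N=1+o(N^{-1/2})$.

Using $\Cov(|g_1|^r,|g_1|^2)=r\,\E|g_1|^r$, we get $\Var\Xi(g_1)=s_m^2$, which is positive since $r\ne2$. As $m\to\infty$, Taylor's formula in $|g_1|^2/m-1$ shows that $\Xi(g_1)-\E\,\Xi(g_1)$ converges to $\frac{r-2}4(z^2-1)$ in distribution, with all moments bounded. This gives the limit of $s_m^2$, and Lyapunov's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Theorem \ref{thm:B} follows directly from Theorems \ref{thm:approx} and \ref{thm:Q}.

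For Theorem \ref{thm:A}, take $\gamma$ from Lemma \ref{lem:small}. Passing to subsequences, we may assume that either $m\le N^\gamma$ for all $N$, or $m>N^\gamma$ for all $N$. For projections of the cube we may also assume $m\le d$, by the symmetry $E\leftrightarrow E^\perp$.

If $m\le N^\gamma$, then $\sigma_N^2\sim s_m^2/N$ by Lemma \ref{lem:beta}, and Lemma \ref{lem:small} applies. If $m>N^\gamma$, then $s_m^2\to(r-2)^2/8$, and so
\[
\sigma_N^2\sim\frac{\beta(\alpha)^2d(d+2)}{8N^3}\sim\frac{\beta(\alpha)^2}{64\alpha^2}\Var Q .
\]
The claim now follows from Theorems \ref{thm:approx} and \ref{thm:Q} and Slutsky's theorem.
\end{proof}

\end{document}
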